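# Finite Teams Match Randomness: Lossless Barely Random Algorithms for $k$-Server and Layered Graph Traversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** An online algorithm is *barely random* if it draws a fixed number of random bits, however long its input. Equivalently, it is a finite team of deterministic algorithms that pays the average cost of its members. We show that, for the $k$-server problem, such teams are as good as unrestricted randomization on every metric space, finite or not. Any randomized algorithm can be replaced by one that draws $O(k\log(k/\epsilon))$ bits and pays at most $1+\epsilon$ times as much on every request sequence, up to an additive constant. Earlier conversions either use a number of bits that grows with the size of the space, or lose a constant factor and require a line or a hierarchically separated tree. We also show that $\lceil w+\log(w/\epsilon)\rceil$ bits give the same guarantee for layered graph traversal of width $w$, where $w-2\log w-O(1)$ bits are necessary. Both results build on a time-varying transport potential that Cosson and Massoulié introduced to prove a lower bound for collective tree exploration.

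## 1 Introduction

In the $k$-server problem [MMS90], requests arrive one at a time in a metric space, and one of $k$ servers must move to each of them. The cost is the total distance traveled. Randomness makes a large difference. No deterministic algorithm has competitive ratio below $k$ on a space with more than $k$ points [MMS90], while a recent preprint gives a randomized ratio of $O(\log^2k)$ on every space [OAI26]. That algorithm may draw fresh bits at every request. This raises the following question: *Can a number of random bits that depends only on $k$ and the desired accuracy replace unlimited randomness?*

A *team of size $m$* is a list of $m$ deterministic online algorithms, and its cost is the average of their costs. An algorithm that draws $b$ bits is a team of size $2^b$. Since a team is deterministic, the adversary knows where every member is. In an infinite space it can also keep introducing new points, at arbitrary distance scales.

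**Main results.** We answer the question positively, with an arbitrarily small loss. On every metric space, every randomized $k$-server algorithm is matched within a factor $1+\epsilon$ by a team of size $(k/\epsilon)^{O(k)}$. Barely random algorithms therefore approach the exact randomized ratio of each space, whether or not its value is known. In particular, $O(k\log k)$ bits of randomness or of advice give the optimal order $O(\log^2k)$.

We also treat layered graph traversal of width $w$ [PY91]. There, a team of size $m$ matches any randomized algorithm within a factor $1+w2^w/m$. This determines the number of bits needed for the optimal ratio $\Theta(w^2)$ up to an additive $O(\log w)$.

| Setting | Loss | Random bits | Reference |
|---|---|---|---|
| $k$-server, $n$-point space | $1+\epsilon$ | $O(k\log n+\log(1/\epsilon))$ | [CM24] |
| $k$-server, line or HST | $O(1)$ | $O(\log k)$ | [CC26] |
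| $k$-server, any space | $1+\epsilon$ | $O(k\log(k/\epsilon))$ | Theorem 3.1 |
| Layered graphs of width $w$ | $1+\epsilon$ | $\lceil w+\log(w/\epsilon)\rceil$ | Theorem 3.2 |

*Table 1: Conversions of an arbitrary randomized algorithm into a barely random one.*

**Conceptual takeaway.** Cosson and Massoulié [CM25] argue that communication does for a team of explorers what randomness does for an online algorithm. Their lower bound uses a potential that holds back a small, moving measure from a fractional algorithm, in order to keep it off nodes of low probability. We call this measure a *floor*. We use a moving floor for a different purpose: it leaves enough slack to move whole team members in place of fractional mass. The task then becomes to find a floor that is cheap to move.

**Related works.** Barely random algorithms were introduced for list update [RWS94]. For paging, $O(\log k)$ bits give ratio $O(\log k)$ [BKK+09]. Finite teams also underlie the randomized algorithm for two servers on the line of [BCL00].

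Two works are closest to ours. The first [CM24] shows that $\lceil\log(n^2/\epsilon)\rceil$ bits suffice, with loss $1+\epsilon$, for metrical task systems with $n$ states. It uses a fixed uniform floor, and applying it to server configurations gives the first row of Table 1. The second [CC26] obtains $O(\log k)$ bits with constant loss on the line and on hierarchically separated trees (HSTs). On general $n$-point spaces it gives ratio $O(\log n\log^2k)$ and also has to sample a tree embedding. Neither covers general infinite spaces.

Advice for $k$-server has mostly been studied in amounts that grow with the input [EFKR11, BKKK11]. Mikkelsen [Mik16] proved that sublinear advice and randomness are equally powerful on finite spaces. We extend this to all bounded spaces, with a constant number of bits.

For layered graph traversal, the deterministic ratio is $\Theta(2^w)$ [FFK+98, CT26] and the randomized ratio is $\Theta(w^2)$ [BCR22, BCR23]. Our proof for this problem is a discrete and nearly lossless version of the argument in [CM25, Section 5]. The construction for $k$-server is new. It borrows two classical devices: shortcutting a tour where it is far from geodesic [KRY95], and placing portals along a shortest path [Tho04].

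**Outline of the paper.** Section 2 gives the rounding step and an overview. Section 3 states the results. Section 4 treats layered graph traversal, and Section 5 treats $k$-server.

## 2 Background and technical overview

### 2.1 Notation and definitions

*Transport.* For two finitely supported measures of equal mass, $\mathrm{OT}(\mu,\mu')$ is the minimum cost of transporting $\mu$ to $\mu'$. Moving unit mass costs the distance traveled, unless we specify another cost $\kappa$ and write $\mathrm{OT}_\kappa$.

*Atoms.* A probability measure is *$m$-atomic* if it is a sum of $m$ point masses of weight $1/m$, called atoms. By Birkhoff's theorem, two such measures have an optimal transport that splits no atom. An online sequence $z(0),z(1),\dots$ of $m$-atomic measures on feasible states thus defines a team of size $m$, of cost $\sum_t\mathrm{OT}(z(t-1),z(t))$.

*Other.* Logarithms are in base 2. Randomized algorithms face an oblivious adversary, and their cost is an expectation.

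### 2.2 Background on rounding with a floor

The following step is essentially that of [CM24]. We allow a non-uniform floor and an asymmetric cost, as in [CM25].

**Lemma 2.1.** *Let $V$ have at most $n$ points. Let $\kappa:V^2\to\mathbb R_+$ vanish on the diagonal and satisfy the triangle inequality. Let $y,\delta$ be probability measures on $V$, and let $\alpha>0$ satisfy $\alpha\delta_v\ge n/m$ for all $v$. For every $m$-atomic $z$ on $V$, there is an $m$-atomic $z'\le(1+\alpha)y$ such that*
$$\mathrm{OT}_\kappa(z,z')+\mathrm{OT}_\kappa\big(z'+\alpha\delta,(1+\alpha)y\big)\le \mathrm{OT}_\kappa\big(z+\alpha\delta,(1+\alpha)y\big).$$

*Proof.* Take an optimal plan from $z+\alpha\delta$ to $(1+\alpha)y$. Suppose that $z_v>(1+\alpha)y_v$. Then $v$ holds an atom, and the plan sends more than $\alpha\delta_v\ge n/m$ away from $v$. Some $v'\ne v$ receives at least $1/m$ of this mass.

Move an atom from $v$ to $v'$, and transfer weight $1/m$ of the plan from $(v,v')$ to $(v',v')$. The result is a plan for the new measure, and its cost has dropped by the cost of the move. Its off-diagonal weight has dropped by $1/m$, so repeating the operation eventually gives $z'\le(1+\alpha)y$. The total cost of the moves is at least $\mathrm{OT}_\kappa(z,z')$. ∎

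### 2.3 Technical overview

**First part: layered graph traversal.** We apply Lemma 2.1 at each step, with a floor that changes over time. A layer has at most $w$ nodes, so the only difficulty is to pay for changing the floor. We take the depth-first search measure used in [CM25], for which these payments telescope.

**Second part: $k$-server.** A randomized algorithm may leave a little probability on each of unboundedly many past requests, and no floor can cover them all. We therefore first confine its servers to $\mathrm{poly}(k/\epsilon)$ deterministic trajectories. This requires gathering small masses, and the same mass may have to be gathered at many distance scales.

To afford this, we move mass only in a direction in which it would have to travel anyway. We record past requests along the paths of a deterministic algorithm, and shortcut these paths until they consist of few nearly geodesic arcs. The arcs split into few directed intervals, along which moving early wastes almost nothing. Small masses are pushed along these directions until they meet. The cost of pushing is recovered when the mass next serves a request.

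## 3 Results and extensions

### 3.1 Model and results

*$k$-server.* Fix $k\ge2$, a metric space $(M,d)$ and an initial configuration $C_0\in M^k$. After request $r_t\in M$, an algorithm moves to a configuration with some coordinate equal to $r_t$. The distance on $M^k$ is the sum of the coordinate distances. An algorithm is $c$-competitive if its cost is at most $c\cdot\mathrm{OPT}$ plus a constant independent of the requests, where $\mathrm{OPT}$ is the offline optimum.

**Theorem 3.1.** *For every $M$ and $C_0$, every randomized $k$-server algorithm $\mathcal A$ and every $\epsilon\in(0,1]$, there are an algorithm $\mathcal A'$ that draws $O(k\log(k/\epsilon))$ random bits and a constant $B$ such that, on every request sequence,*
$$\mathrm{Cost}(\mathcal A')\le(1+\epsilon)\,\mathrm{Cost}(\mathcal A)+B.$$
*The constant in the number of bits is absolute.*

*Layered graph traversal.* As usual, we use the deterministic reduction to trees of [FFK+98]. A rooted tree with nonnegative edge lengths is revealed one layer at a time. Layer $\mathcal L(0)$ is the root, and layer $\mathcal L(t)$ consists of at most $w$ nodes whose parents lie in $\mathcal L(t-1)$. At step $t$ the algorithm walks to a node of $\mathcal L(t)$. The last layer is a single target, at distance $\mathrm{OPT}$ from the root. An algorithm is $c$-competitive if it pays at most $c\cdot \mathrm{OPT}$.

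**Theorem 3.2.** *For every randomized algorithm $\mathcal A$ for width $w$ and every $m\ge1$, some team of size $m$ pays at most $(1+w2^w/m)\,\mathrm{Cost}(\mathcal A)$ on every instance.*

### 3.2 Simple extensions

**The optimal order for $k$-server.** Theorem 1.1 of [OAI26] gives a randomized $O(\log^2k)$-competitive algorithm for every metric space and initial configuration, with an absolute constant in the ratio. Some spaces require $\Omega(\log^2k)$ [BCR23]. Random bits can be replaced by advice that names the best member of the team. We obtain the following corollary, which is our only use of [OAI26].

**Corollary 3.3.** *On every metric space, $O(k\log k)$ bits of randomness, or of advice, suffice for competitive ratio $O(\log^2k)$.*

**Necessary numbers of bits.** The next lemma is standard [FFK+98, ABM93]. Appendix A recalls its proof.

**Lemma 3.4.** *In both problems, for every team of size $m$, some deterministic algorithm pays at most $8m$ times the cost of the best member.*

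Deterministic traversal has ratio at least $2^{w-2}$ [FFK+98], and randomized traversal has ratio $\Theta(w^2)$ [BCR22, BCR23]. Together with Theorem 3.2 and Lemma 3.4, these bounds give the following.

**Corollary 3.5.** *The best ratio of a team of size $m$ for width $w$ is $\Omega(w^2+2^w/m)$ and $O(w^2+w^32^w/m)$. For ratio $O(w^2)$, it suffices to have $\lceil w+\log w\rceil$ bits of randomness or advice, and $w-2\log w-O(1)$ bits are necessary.*

For $k$-server on more than $k$ points, the same lemma shows that Corollary 3.3 needs at least $\log k-2\log\log k-O(1)$ bits.

**Sublinear advice.** On bounded spaces, sublinear advice is no stronger than a constant amount. The proof is in Appendix A.

**Corollary 3.6.** *Let $M$ be bounded. Suppose that a $c$-competitive $k$-server algorithm reads $o(T)$ bits of advice on sequences of length $T$. Then, for every $\epsilon\in(0,1]$, ratio $(1+\epsilon)c$ is achievable with $O(k\log(k/\epsilon))$ bits of randomness or advice.*

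## 4 A team for layered graph traversal

*Proof of Theorem 3.2.*

**Preliminaries.** Let $\ell_u$ be the length of the edge above node $u$. For a measure $\mu$, let $\mu_u$ be its mass in the subtree of $u$, and put
$$\|\mu\|=\sum_u\ell_u\mu_u,\qquad \mathrm{OT}^\uparrow(\mu,\mu')=\sum_u\ell_u(\mu_u-\mu'_u)^+ .$$
Then $\mathrm{OT}^\uparrow=\mathrm{OT}_\kappa$, where $\kappa(v,v')$ is the length of the upward part of the path from $v$ to $v'$. This $\kappa$ satisfies the hypotheses of Lemma 2.1. A sequence of distributions leading from the root to the target has transport cost $2\,\mathrm{Cost}^\uparrow+\mathrm{OPT}$, where $\mathrm{Cost}^\uparrow$ is the sum of its $\mathrm{OT}^\uparrow$ terms.

Let $x(t)$ be the law of the position of $\mathcal A$ in $\mathcal L(t)$. The transport cost of $x$ lies between $\mathrm{OPT}$ and $\mathrm{Cost}(\mathcal A)$.

**Floor and potential.** Define $\delta(t)$ by sending unit mass down from the root, splitting it equally at each node among the children whose subtrees meet $\mathcal L(t)$. The splitting numbers $c_i$ along any path satisfy $\sum_i(c_i-1)\le w-1$. Since $c_i\le2^{c_i-1}$, each node of $\mathcal L(t)$ receives at least $2^{1-w}$. Lemma 2.1 therefore applies on a layer with $\alpha=w2^{w-1}/m$.

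Following [CM25], set
$$D_s(\delta,x,z)=\sum_{u\in\mathcal L(1)\cup\dots\cup\mathcal L(s)}\ell_u\big(z_u+\alpha\delta_u-(1+\alpha)x_u\big)^+,\qquad P(t)=D_t(\delta(t),x(t),z(t)).$$

**One step.** All atoms start at the root. At step $t$, call a node of an earlier layer *dead* if it has no descendant in $\mathcal L(t)$. We obtain $z(t)$ from $z(t-1)$ in four stages.

1. Replace $x(t-1)$ by $x(t)$. This raises $D_{t-1}$ by at most $(1+\alpha)\mathrm{OT}^\uparrow(x(t-1),x(t))$.
2. Apply Lemma 2.1 on $\mathcal L(t-1)$, with floor $\delta(t-1)$ and $y_v=x_v(t)$. The drop in $D_{t-1}$ pays for the upward movement. No atom remains in the subtree of a dead node.
3. Replace $\delta(t-1)$ by $\delta(t)$. The term of a node $u$ in $D_{t-1}$ changes by at most the signed amount $\alpha\ell_u(\delta_u(t)-\delta_u(t-1))$. For dead $u$ this holds with equality, because $z_u=x_u=0$. For other $u$ it holds because $\delta_u(t)\ge\delta_u(t-1)$.
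4. Move each atom to a child of its node. Apply Lemma 2.1 on $\mathcal L(t)$, with floor $\delta(t)$ and $y=x(t)$, treating the newest edges as having length zero. Call the result $z(t)$. The drop in $D_{t-1}$ pays for the upward movement on older edges.

The newest edges contribute nothing to $\mathrm{OT}^\uparrow(z(t-1),z(t))$. Since $z(t)\le(1+\alpha)x(t)$, each $u\in\mathcal L(t)$ contributes at most $\alpha\ell_u\delta_u(t)$ to $P(t)$. Altogether,
$$\mathrm{OT}^\uparrow(z(t-1),z(t))+P(t)-P(t-1)\le(1+\alpha)\mathrm{OT}^\uparrow(x(t-1),x(t))+\alpha\big(\|\delta(t)\|-\|\delta(t-1)\|\big).$$

**Summation.** We have $P(0)=0$ and $P\ge0$, and the last floor sits on the target. Hence $\mathrm{Cost}^\uparrow(z)\le(1+\alpha)\mathrm{Cost}^\uparrow(x)+\alpha\,\mathrm{OPT}$. It follows that
$$\mathrm{Cost}(z)\le(1+\alpha)\mathrm{Cost}(x)+\alpha\,\mathrm{OPT}\le(1+2\alpha)\,\mathrm{Cost}(\mathcal A).\qquad∎$$

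## 5 A team for $k$-server

### 5.1 Tracks and rounding

Let $X$ be the space of finitely supported probability measures on $M$, with the transport distance, again written $d$. It contains $M$ isometrically. Segments in $X$ are geodesics, the distance is convex, and $d(\cdot,o)$ is affine for each $o\in M$.

We may let servers move in $X$. To recover an algorithm in $M$, choose at each step one index whose virtual server is at $r_t$, and move only the real server with that index. By the triangle inequality, this costs no more. For the same reason, we assume that $\mathcal A$ selects exactly one server at each step and moves it to $r_t$, possibly by distance zero.

Alongside $\mathcal A$ we run the deterministic work function algorithm, in the same form, and call its servers *guides*. This algorithm is $(2k-1)$-competitive on every metric space [KP95]. Write $L=\mathrm{Cost}(\mathcal A)$, and let $\Lambda$ be the total distance traveled by the guides. Since $\mathrm{OPT}\le L$, there is a constant $\beta$, independent of the requests, with
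$$\Lambda\le2kL+\beta. \tag{1}$$

From now on, $1/\epsilon$ is an integer and $\epsilon\le1/10$. A *track* is a sequence of points of $X$ that starts at an initial server position and is chosen online and deterministically. The main technical statement is the following.

**Proposition 5.1.** *There are $N=(k/\epsilon)^{O(1)}$ tracks, each of total length $O(\Lambda/\epsilon^2)$, and a randomized $k$-server algorithm $\mathcal B$ in $X$, with two properties. After each step, every server of $\mathcal B$ is at the current point of some track. Moreover,*
$$\mathrm{Cost}(\mathcal B)\le(1+9\epsilon)L+O(\epsilon\Lambda/k).$$

We first deduce the theorem.

*Proof of Theorem 3.1.* The $n=N^k$ tuples of tracks are trajectories in $X^k$, each of length $O(k\Lambda/\epsilon^2)$. Let $\delta(t)$ put mass $1/(2n)$ on the position of each tuple at time $t-1$, and the same mass on its position at time $t$. Here time $-1$ means time $0$. The total transport cost of $\delta$ is $O(k\Lambda/\epsilon^2)$.

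Let $y(t)$ be the law of the configuration of $\mathcal B$. Put $\alpha=\epsilon^3/k^2$, and let $m$ be the least power of two with $m\ge4n^2/\alpha$. Start with all atoms at $C_0$.

At step $t$, apply Lemma 2.1 to $z(t-1)$ on the support of $\delta(t)$, obtaining $z(t)\le(1+\alpha)y(t)$. The lemma applies because this support has at most $2n$ points and contains the supports of $y(t-1)$ and $y(t)$, hence also that of $z(t-1)$. Every atom of $z(t)$ lies in the support of $y(t)$, so it serves $r_t$.

Let $P(t)=\mathrm{OT}\big(z(t)+\alpha\delta(t),(1+\alpha)y(t)\big)$. The lemma and the triangle inequality give
$$\mathrm{OT}(z(t-1),z(t))+P(t)-P(t-1)\le(1+\alpha)\mathrm{OT}(y(t-1),y(t))+\alpha\,\mathrm{OT}(\delta(t-1),\delta(t)).$$
Summing and using (1), the team pays at most
$$(1+\alpha)\mathrm{Cost}(\mathcal B)+O(\epsilon\Lambda/k)+P(0)\le(1+O(\epsilon))L+O(\beta)+P(0).$$
The term $P(0)$ does not depend on the requests, and $\log m=O(k\log(k/\epsilon))$. Rescaling $\epsilon$ by a constant finishes the proof. ∎

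### 5.2 Trails and runs

At time $t$, each guide has a *trail* $\gamma:[-1,t]\to X$. The trail takes values in $M$ at integers, is affine between consecutive integers, and ends at the guide. We write $\lambda(p,q)$ for its length between parameters $p$ and $q$, and $|I|$ for its length over an interval $I$. These lengths may be zero.

For the position $o$ of any of the $k$ guides, let $g_o(p)=d(\gamma(p),o)$, and put $h=\min_og_o$. These functions are 1-Lipschitz with respect to $\lambda$.

**Definition 5.2.** A parameter $q$ is *safe* for $p$ if, for every guide position $o$,
$$(1+\epsilon)\lambda(p,q)+g_o(q)\le(1+9\epsilon)\,g_o(p).\tag{2}$$
A *run* is a closed parameter interval, not a single point, directed toward one of its ends. That end is its *sink*. The run is *sound* if its sink is safe for each of its points.

Thus, moving along a sound run and then going to a guide costs almost the same as going there directly. Three facts follow from (2) and the Lipschitz property.

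- **(S1)** Replacing $q$ by a parameter $q'$ between $p$ and $q$ lowers the left side of (2) by at least $\epsilon\lambda(q',q)$. In particular, a subinterval of a sound run is sound with the same direction.
- **(S2)** Inequality (2) holds for $o$ whenever $\lambda(p,q)\le3\epsilon g_o(p)$.
- **(S3)** If $q$ is safe for $p$, then $\lambda(p,q)\le2h(p)$ and $h(q)\le2h(p)$.

In a *partition* of a trail into runs, neighboring runs share an endpoint. Put $\eta=\epsilon^2/k$. Suppose that the parameter interval carries a finitely supported measure of mass at most $k$. We call the trail *straight* if
$$d(\gamma(a),\gamma(b))\ge(1-\epsilon)\lambda(a,b)\tag{3}$$
for all integers $a<b$ such that the open interval $(a,b)$ has mass at most $\eta$.

**Lemma 5.3.** *There is an integer $K=O(k^2/(\eta\epsilon^3))$ such that every straight trail has a partition into at most $K$ sound runs.*

*Proof.* Scanning from left to right, choose at most $k/\eta$ parameters such that every open interval avoiding them has mass at most $\eta$. Cut the trail at the integers obtained by rounding these parameters down and up. This gives $O(k/\eta)$ *arcs*. Each arc is a single segment or has mass at most $\eta$ in its interior, so (3) holds for any two integers in it.

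Fix an arc. For a guide position $o$, let $v_o$ be an integer of the arc that minimizes $g_o$. Put $d_o=g_o(v_o)$ and $s_o(p)=\lambda(p,v_o)$. Throughout the arc,
$$\max\{d_o,\ (1-\epsilon)s_o-d_o\}\le g_o\le s_o+d_o.\tag{4}$$
Indeed, this holds at integers by (3) and the triangle inequality, and both $g_o$ and $s_o$ are affine between consecutive integers.

The *window* of $o$ is the part of the arc where $s_o\le d_o/\epsilon$. Mark $O(1/\epsilon^2)$ points, including the ends of the window, that divide it into pieces of length at most $\epsilon d_o$. Do this for every guide, and also mark the ends of the arc.

Let $J$ be an interval between consecutive marks. Divide it into two halves of equal length, and divide each half into $1/\epsilon$ runs of equal length. Direct the runs of the left half to the left, and those of the right half to the right. This creates $O(k/\epsilon^3)$ runs per arc.

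Consider a point $p$ in such a run, with sink $q$, and a guide position $o$. If $J$ lies in the window of $o$, then $\lambda(p,q)\le\epsilon d_o\le\epsilon g_o(p)$, and (S2) applies. Otherwise $J$ lies on one side of the window, and (4) gives $(1-2\epsilon)s_o\le g_o\le(1+\epsilon)s_o$ on $J$. There are two cases.

- If the run points toward $v_o$, then $\lambda(p,q)=s_o(p)-s_o(q)$. The left side of (2) is at most $(1+\epsilon)s_o(p)\le\frac{1+\epsilon}{1-2\epsilon}g_o(p)\le(1+9\epsilon)g_o(p)$.
- If it points away from $v_o$, then $p$ is in the half of $J$ farther from $v_o$. Hence $\lambda(p,q)\le\epsilon|J|/2\le\epsilon s_o(p)\le2\epsilon g_o(p)$, and (S2) applies. ∎

Changing the direction of a run will have a cost, so we cannot adopt a fresh partition at every step. We instead repair the old one and merge runs when there are too many. For a partition of a trail, define
$$\Psi=\sum_{\{R,R'\}}\min\{|R|,|R'|\},$$
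where the sum is over unordered pairs of distinct runs. The function $\min\{\cdot,a\}$ is subadditive. Merging a group of runs that includes $R$ and $R'$ therefore lowers $\Psi$ by at least $\min\{|R|,|R'|\}$.

**Lemma 5.4.** *Suppose that a trail has a partition $\mathcal Q$ into at most $K$ sound runs. In any partition into more than $4K$ sound runs, two or three consecutive runs can be merged into one sound run. This can be done so that the runs whose direction is reversed have total length at most $12/\epsilon$ times the decrease of $\Psi$.*

*Proof.* At most $K-1$ runs have an endpoint of $\mathcal Q$ in their interior. Hence some $J\in\mathcal Q$ contains four consecutive runs. By symmetry, assume that $J$ points left.

For each of the four runs $R$, let $h_R$ be the value of $h$ at its left end. Call $R$ *short* if $|R|\le\epsilon h_R$, and *long* otherwise. By (S1) and (S3) applied in $J$,
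$$h_R\le2h_{R'}\quad\text{whenever $R$ lies to the left of $R'$.}\tag{5}$$

Suppose first that a short run $R$ is followed by a short run $R'$. Then $h_{R'}\le(1+\epsilon)h_R$, so their union has length at most $2.1\epsilon h_R$. On this union $h\ge0.79h_R$, so by (S2) both directions are sound. Keep the direction of the longer run. The reversed length is at most $\min\{|R|,|R'|\}$, as required.

Otherwise there are two long runs, $R$ to the left of $R'$, that are adjacent or separated by one short run. Merge these two or three runs and direct the union to the left. It is sound because it lies in $J$.

Let $S$ be any of the merged runs. By (5), $h_S\le2|R'|/\epsilon$. Also $h_R<|R|/\epsilon$, and the Lipschitz property gives $h_S\le(1+\epsilon)^2|R|/\epsilon\le2|R|/\epsilon$. If $S$ pointed right, then (S3) gives
$$|S|\le2h_S\le(4/\epsilon)\min\{|R|,|R'|\}.$$
Summing over at most three runs proves the claim. ∎

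### 5.3 Proof of Proposition 5.1

**Preliminaries.** A *particle* is a pair consisting of a random seed of $\mathcal A$ and a server index. Particles carry the product of the law of the seed and counting measure, so their total mass is $k$.

Each particle is assigned to a trail and has two parameters on it, a *home* $p$ and a *seat* $q$. On a given seed, $\mathcal B$ keeps each server at the point $\gamma(q)$ of the corresponding particle. The home is used for accounting, and straightness always refers to the measure formed by the homes.

Particles last used by $\mathcal A$ at the same step will be treated identically, as will unused particles with the same index. There are finitely many such classes, and their masses are determined by the requests so far. The trails, runs and piles below are therefore deterministic and online.

**Invariants.** Put $\theta=\epsilon^4/(kK)^2$. Between steps, each trail is partitioned into at most $4K$ sound runs. Its particles are partitioned into *piles*, and the particles of a pile share a seat. The *span* of a pile is the smallest interval containing its seat and its homes. A pile is *stretched* if its span is not a single point. We maintain two further invariants.

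- **(P1)** The piles of a trail are listed in order, and each span ends no later than the next one begins.
- **(P2)** A stretched pile has mass at most $\theta$. Its span lies in a run, and its seat is the end of the span that faces the sink.

Initially, trail $j$ is constant at the position of server $j$ and consists of one run. The particles of index $j$ form one pile on it, with home and seat $0$.

**Settling.** The following operation frees part of a run for a change of direction. Let $I$ be a subinterval of a run that contains the sink, and let $q'$ be the other end of $I$. To *settle* $I$, treat each stretched pile of the run as follows.

- If its span lies in $I$, move all its homes to its seat.
- If $q'$ is interior to its span, move its seat, and those of its homes that lie in $I$, to $q'$.

Spans only shrink, no pile is split, and both invariants are preserved. Afterwards no stretched span meets the interior of $I$.

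**Algorithm.** On request $r_t$, perform the following operations in order.

1. *Extend.* Append to every trail a constant piece $[t-1,t]$, as a new run. This run is sound. Then move the serving guide to $r_t$, and set $\gamma(t)=r_t$ on its trail. Let $e_t$ be the distance moved.
2. *Straighten.* While some trail is not straight, take integers $a<b$ that witness this, and set $\gamma(v)=\gamma(a)$ for all integers $a<v<b$. The *size* of this shortcut is the old value of $\lambda(a,b)$. Let $\rho_t$ be $e_t$ plus the sizes of all shortcuts in this step. For each trail, fix a partition $\mathcal Q$ given by Lemma 5.3.
3. *Trim.* If $\rho_t>0$, take in each run a subinterval $I$ of length $8\rho_t/\epsilon$ ending at the sink, or the whole run if its length is at most that. Settle $I$ and remove it from the run. Cover $I$ by its intersections with the runs of $\mathcal Q$, keeping their directions.
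4. *Merge runs.* While a trail has more than $4K$ runs, apply Lemma 5.4, first settling the whole of each run that is reversed.
5. *Serve.* Remove from their piles the particles that $\mathcal A$ sends to $r_t$. They have mass $1$. They form a new last pile on the trail of the serving guide, with home and seat $t$. Discard empty piles.
6. *Merge piles.* While two consecutive piles have total mass at most $\theta$ and spans in a common run, let the one nearer the sink absorb the other. The absorbing pile keeps its seat.

**Correctness.** Each shortcut lowers the number of segments of positive length, so operation 2 terminates. A shortcut of size $\ell$ changes each $\lambda(p,q)$ by at most $\ell$. By convexity of the distance, it also moves each point $\gamma(p)$ by at most $\ell$.

After the constant pieces are appended, operations 1 and 2 thus change each $\lambda(p,q)$ by at most $\rho_t$, and each $g_o(p)$ by at most $2\rho_t$. An instance of (2) that held before is now violated by at most
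$$(1+\epsilon)\rho_t+2\rho_t+2(1+9\epsilon)\rho_t\le8\rho_t.$$
By (S1), trimming makes the remainder of each run sound again. The runs cut from $\mathcal Q$ are sound too, and operation 4 preserves soundness.

Operations 1 and 2 change no home or seat. Operations 3 and 4 change directions only on settled intervals, and operations 5 and 6 preserve (P1) and (P2) by construction. The new pile has mass $1>\theta$, so operation 6 leaves it at $r_t$. Hence $\mathcal B$ serves the request on every seed.

**Total deformation.** The total length of the trails grows only in operation 1, by $\Lambda$ overall. A shortcut of size $\ell$ lowers it by at least $\epsilon\ell$. The sizes of all shortcuts therefore sum to at most $\Lambda/\epsilon$, and
$$\sum_t\rho_t\le2\Lambda/\epsilon.\tag{6}$$

Next we bound the total length settled on one trail. The trail has $O(K)$ runs at all times, including during a step. Lengthening a run by $s$, or adding a run of length $s$, thus raises $\Psi$ by $O(Ks)$, while shortening a run cannot raise it.

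Operations 1 and 2 lengthen runs by at most $\rho_t$ in total. Operation 3 settles and covers again a length of $O(K\rho_t/\epsilon)$. These three operations therefore raise $\Psi$ by $O(K^2\rho_t/\epsilon)$. Since $\Psi$ starts at zero and is nonnegative, Lemma 5.4 and (6) give
$$\text{total length settled on all $k$ trails}=O(kK^2\Lambda/\epsilon^3).\tag{7}$$

**Potential.** Consider a particle with home $p$ and seat $q$ whose server is at $\xi$ in $\mathcal A$. Give it the potential
$$\phi=(1+9\epsilon)\,d(\xi,\gamma(p))-\lambda(p,q).$$
Let $\Phi$ be the integral of $\phi$ over all particles. The *amortized cost* of an operation is the expected movement of $\mathcal B$ plus the change in $\Phi$. We update $\xi$ during operation 5.

We will use one estimate twice. If $\gamma(p)$ and $\gamma(q)$ each move by at most $s$, and $\lambda(p,q)$ decreases by at most $s$, then the particle has amortized cost at most $4s$.

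- *Extending* affects no particle.
- *A shortcut* of size $\ell$ affects only particles whose interval between home and seat meets $(a,b)$. Those with home in $(a,b)$ have mass at most $\eta$. Any other belongs to a stretched pile whose span covers a right neighborhood of $a$ or a left neighborhood of $b$. By (P1) there are at most two such piles. The amortized cost is at most $4(\eta+2\theta)\ell$, which sums to $O(\epsilon\Lambda/k)$ over all shortcuts.
- *Settling* $I$ costs at most $4\theta s$ for a pile whose span overlaps $I$ in length $s$. By (P1), the total is at most $4\theta|I|$. By (7), all settling costs $O(\epsilon\Lambda/k)$.
- *Merging piles* moves each affected seat along the trail, directly away from the home of the particle. The movement is at most the increase of $\lambda(p,q)$, so the amortized cost is at most zero.
- *Serving* moves a particle from $\gamma(q)$ to $r_t$ and resets its potential to zero. A guide stands at $r_t$, and the seat is safe for the home by (P2) and (S1). The amortized cost of the particle is therefore
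$$\begin{aligned}d(\gamma(q),r_t)+\lambda(p,q)-(1+9\epsilon)d(\xi,\gamma(p))&\le(1+9\epsilon)\big(d(\gamma(p),r_t)-d(\xi,\gamma(p))\big)\\&\le(1+9\epsilon)\,d(\xi,r_t).\end{aligned}$$
Over all particles and steps, this sums to at most $(1+9\epsilon)L$.

Initially $\Phi=0$. At the end $\Phi\ge-\theta\Lambda$, because stretched piles have mass at most $\theta$ and their spans have disjoint interiors. This proves
$$\mathrm{Cost}(\mathcal B)\le(1+9\epsilon)L+O(\epsilon\Lambda/k).$$

**Tracks.** The piles whose spans lie in a given run are consecutive. After operation 6, any two neighbors among them have total mass above $\theta$. Each trail thus has at most $N'=4K(\lceil2k/\theta\rceil+1)$ piles between steps.

Give each trail $N'+1$ tracks, so that $N=k(N'+1)=(k/\epsilon)^{O(1)}$. An idle track follows the guide. Each pile is created at the position of the guide, and an idle track is assigned to it. That track follows the point $\gamma(q)$ of the pile until the pile is emptied or absorbed, and then returns to the guide.

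A pile that survives step $t$ moves by at most $\rho_t$ through shortcuts and by at most $8\rho_t/\epsilon$ through trimming. No other operation moves it, since settling a whole run changes no seat. The return of a track costs at most the distance traveled by its pile plus the distance traveled by the guide during the life of that pile. The piles assigned to one track have disjoint lifetimes. By (6), each track has length $O(\sum_t\rho_t/\epsilon)=O(\Lambda/\epsilon^2)$. ∎

## 6 Conclusion

We showed that a finite deterministic team can replace a randomized algorithm with arbitrarily small loss, for $k$-server on every metric space and for layered graph traversal. The size of the team depends on neither the space nor the length of the input.

For traversal, the number of bits is determined up to an additive $O(\log w)$. For $k$-server we have not determined it: our conversion uses $O(k\log k)$ bits for fixed $\epsilon$, while Lemma 3.4 only forces about $\log k$. The factor $k$ comes from spreading the floor over all tuples of tracks. We leave open whether a lossless conversion can avoid it, and we make no claim about running time.

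## Appendix A Proofs for Section 3

*Proof of Lemma 3.4.* Here the cost of a member means its cumulative cost, including the current step. As long as some member has cost zero, follow such a member. Switching among these members is free. At the first step where all costs are positive, let $B_0$ be the smallest one.

From then on, take the least $j\ge0$ such that some member has cost at most $2^jB_0$, and follow the first such member $i$. The pair $(j,i)$ never decreases in lexicographic order. To switch members, retrace the trajectory of the old member back to the start, and then follow that of the new one.

Each pair $(j,i)$ accounts for at most $2\cdot2^jB_0$. If $j^*$ is the final value of $j$, the total is at most $4m2^{j^*}B_0$. The best member pays at least $2^{j^*-1}B_0$. ∎

*Proof of Corollary 3.6.* We use the following result of [Mik16]. On a finite metric space, a $c$-competitive $k$-server algorithm with $o(T)$ advice yields a randomized $c'$-competitive algorithm without advice, for every $c'>c$.

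Fix $c'>c$. We may assume that algorithms only ever move one server, to the current request. The cited result then applies to every finite subspace $F\subseteq M$ containing the initial positions, with an additive constant that may depend on $F$. We first make this constant uniform.

Let $\Delta$ be the diameter of $M$, and put $B=(1+c')k\Delta$. Take a finitely supported distribution on request sequences, and let $a$ be the least expected cost of a deterministic online algorithm on it. Concatenate $j$ independent samples. Every online algorithm pays at least $j(a-k\Delta)$ in expectation, while the expected optimum is at most $j(\mathbb E[\mathrm{OPT}]+k\Delta)$. All these sequences lie in one finite subspace. Letting $j\to\infty$ therefore gives
$$a\le c'\,\mathbb E[\mathrm{OPT}]+B.$$

By the minimax theorem, for every finite set of request sequences, some randomized algorithm pays at most $c'\,\mathrm{OPT}+B$ on each of them. A deterministic algorithm assigns a server index to every nonempty request sequence, so these algorithms form a compact product space. The Radon probability measures on it form a weak-* compact set, and the cost bound for any one sequence defines a closed subset. By the finite intersection property, a single randomized algorithm satisfies all the bounds. Apply Theorem 3.1 to it, with $c'=(1+\epsilon/3)c$ and accuracy $\epsilon/3$. ∎

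## References

- [ABM93] Y. Azar, A. Broder, M. Manasse. On-line choice of on-line algorithms. SODA, 1993.
- [BCL00] Y. Bartal, M. Chrobak, L. Larmore. A randomized algorithm for two servers on the line. *Information and Computation*, 2000.
- [BCR22] S. Bubeck, C. Coester, Y. Rabani. Shortest paths without a map, but with an entropic regularizer. FOCS, 2022.
- [BCR23] S. Bubeck, C. Coester, Y. Rabani. The randomized $k$-server conjecture is false! STOC, 2023.
- [BKK+09] H.-J. Böckenhauer, D. Komm, R. Královič, R. Královič, T. Mömke. On the advice complexity of online problems. ISAAC, 2009.
- [BKKK11] H.-J. Böckenhauer, D. Komm, R. Královič, R. Královič. On the advice complexity of the $k$-server problem. ICALP, 2011.
- [CC26] C. Coester, R. Cosson. Randomized $k$-server in polynomial time. arXiv:2605.01497, 2026.
- [CM24] R. Cosson, L. Massoulié. Barely random algorithms and collective metrical task systems. NeurIPS, 2024. arXiv:2403.11267.
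- [CM25] R. Cosson, L. Massoulié. Asynchronous collective tree exploration: communication meets randomness. arXiv preprint, July 2025.
- [CT26] C. Coester, A. Tudose. Chasing small sets optimally against adaptive adversaries. arXiv:2605.10927, 2026.
- [EFKR11] Y. Emek, P. Fraigniaud, A. Korman, A. Rosén. Online computation with advice. *Theoretical Computer Science*, 2011.
- [FFK+98] A. Fiat, D. Foster, H. Karloff, Y. Rabani, Y. Ravid, S. Vishwanathan. Competitive algorithms for layered graph traversal. *SIAM Journal on Computing*, 1998.
- [KP95] E. Koutsoupias, C. Papadimitriou. On the $k$-server conjecture. *Journal of the ACM*, 1995.
- [KRY95] S. Khuller, B. Raghavachari, N. Young. Balancing minimum spanning trees and shortest-path trees. *Algorithmica*, 1995.
- [Mik16] J. W. Mikkelsen. Randomization can be as helpful as a glimpse of the future in online computation. ICALP, 2016. arXiv:1511.05886.
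- [MMS90] M. Manasse, L. McGeoch, D. Sleator. Competitive algorithms for server problems. *Journal of Algorithms*, 1990.
- [OAI26] OpenAI. Squared-logarithmic randomized $k$-server on arbitrary metrics. Preprint, github.com/openai/math, September 2026.
- [PY91] C. Papadimitriou, M. Yannakakis. Shortest paths without a map. *Theoretical Computer Science*, 1991.
- [RWS94] N. Reingold, J. Westbrook, D. Sleator. Randomized competitive algorithms for the list update problem. *Algorithmica*, 1994.
- [Tho04] M. Thorup. Compact oracles for reachability and approximate distances in planar digraphs. *Journal of the ACM*, 2004.
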